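\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\crk}{cr}
\newcommand{\bcr}{\underline{\crk}}

\title{Sharp rank bounds for polynomial-exponential decomposition\\
from truncated moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
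\maketitle

\begin{abstract}
The multivariate Kronecker theorem identifies the Hankel operators of finite
rank with the polynomial-exponential series. Its hypothesis involves all the
moments. For every truncation by total degree and every number of variables, we
find the exact rank up to which a single truncated Hankel matrix gives the same
conclusion.

Suppose that the square Hankel matrix of the moments of degree at most $2d$,
with $d\ge3$, has rank $r$. If $r\le\min(2d+1,3d-3)$, then after a projective
change of coordinates these are the moments of a polynomial-exponential series
of rank $r$. If $r\le3d-3$, they are a limit of such moments, and no limit is
needed in two variables, or when the kernel of the matrix vanishes on no line.
For moments of degree at most $2d+1$, the corresponding bound is $r\le2d$.
Neither positivity nor flatness is assumed, and all these bounds are optimal.

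It follows that the minors of the middle catalecticant define set-theoretically
the $r$-th cactus variety of the Veronese embedding of degree $2d$ for all
$r\le3d-3$. The theorem of Buczy\'nska and Buczy\'nski gives this for $r\le d$.
\end{abstract}

\medskip
\noindent\textbf{AMS classification:} 14N07, 13H10, 15B05, 47B35

\tableofcontents

\section{Introduction}

Methods of Prony type recover a sparse model from measurements by arranging the
measurements in a Hankel matrix and reading the size of the model from its rank.
In several variables they rest on the Kronecker theorem of Mourrain
\cite[Theorem 3.1]{Mou}. Consider a series
$\sigma(\y)=\sum_{\alpha\in\mathbb N^n}\sigma_\alpha\y^\alpha/\alpha!$ with
moments $\sigma_\alpha$. That theorem says that the infinite matrix
$(\sigma_{\alpha+\beta})$ has finite rank $r$ exactly when
\begin{equation}\label{eq:polexp}
  \sigma(\y)=\sum_i\omega_i(\y)\,e^{\xi_i\cdot\y},
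  \qquad \sum_i\mu(\omega_i)=r .
\end{equation}
Here the frequencies $\xi_i$ are distinct, the weights $\omega_i$ are
polynomials, and $\mu(\omega)$ is the dimension of the space spanned by $\omega$
and its derivatives of all orders.

Only finitely many moments can be measured, so the hypothesis of this theorem
cannot be tested. What can be computed is the rank of a finite block
\[
  H_\sigma^{a,b}=(\sigma_{\alpha+\beta})_{|\alpha|\le a,\ |\beta|\le b}.
\]
It is a lower bound for the rank of every series with the given moments. We ask
when this bound is attained.

\medskip\noindent
\textbf{Truncated Kronecker problem:} \emph{Given $n$ and $a\le b$, find the
largest $\kappa$ such that, whenever $H_\sigma^{a,b}$ has rank $r\le\kappa$, the
moments of degree at most $a+b$ come from a series \eqref{eq:polexp} of the same
rank $r$, in suitable projective coordinates.}

\medskip
We also consider the largest $\bar\kappa$ for which such moments can always be
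approximated by those of series of rank $r$. The two numbers turn out to be
different in general.

\subsection{The problem in one variable}

The change of coordinates cannot be avoided. The sequence
$(\sigma_0,\dots,\sigma_{2d})=(0,\dots,0,1)$ has a Hankel matrix of rank $1$,
but is not of the form $(\omega\xi^k)_k$, because its frequency is the point at
infinity. Once this is allowed for, the answer for $n=1$ is Sylvester's theorem
on binary forms \cite[Chapter 1]{IK}. If $b\le a+1$, there is no restriction on
$r$. If $b\ge a+2$, then $\kappa=\bar\kappa=a$. From now on we assume $n\ge2$.

\subsection{Related work}

The usual substitute for Kronecker's theorem is a flat extension theorem
\cite{CF}, \cite{LM}, \cite[Theorem 4.2]{Mou}, which assumes that two nested
Hankel matrices have the same rank. In a similar spirit, Iarrobino and Kanev
\cite[Chapter 5]{IK} treat ternary forms whose Hilbert function attains its
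maximum three times, and Barrilli, Mourrain and Taufer \cite{BMT} work under a
regularity assumption on the decomposition. Without such assumptions, one
introduces the missing moments as unknowns and solves polynomial equations
\cite{BCMT}, \cite{BJR}.

In algebraic geometry, $H_\sigma^{a,b}$ is a catalecticant matrix and the least
rank of a series with the given moments is the cactus rank. The closest earlier
result is due to Buczy\'nska and Buczy\'nski \cite[Theorems 1.5 and 1.6]{BB14}.
It says that $\kappa\ge a$; they also sketch slight improvements of their
bounds. In the same range $r\le a$, their theorem has been extended to arbitrary
fields \cite{BJ} and refined to a statement on schemes \cite{BK}. Landsberg and
Ottaviani \cite{LO} settle several cases with $n=2$ and $r\le6$. Agostini and
Park \cite{AP} prove that catalecticant minors generate the ideals of the secant
varieties of a surface for sufficiently positive embeddings, without an
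effective bound.

For real \emph{positive semidefinite} matrices $H^{d,d}_\sigma$ with $d\ge3$,
Blekherman \cite{Ble} proved that rank $r\le3d-3$ forces a decomposition into
$r$ evaluations. He showed that complete intersections of type $(3,d,d)$, and of
type $(2,2,2,2)$ for $d=2$, give the first obstructions. Positivity reduces his
problem to kernels without common zeros. Without it, one has to deal with
multiple points and with curves of zeros.

Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN} proved the weak Lefschetz
property for graded Artinian Gorenstein algebras of socle degree $D$ whose
Hilbert function is bounded by $D+1$, and observed that Perazzo forms make this
bound sharp. Such forms are also the standard examples of forms whose cactus
rank exceeds their border rank \cite{BB15}, \cite{HMV}. They are the source of
the gap between $\kappa$ and $\bar\kappa$.

\subsection{Contributions}

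We solve the truncated Kronecker problem for all $n\ge2$ and $1\le a\le b$.
Theorem \ref{thm:main} shows that $\kappa$ and $\bar\kappa$ have the following
values.
\begin{equation}\label{eq:table}
\begin{array}{l|c|c}
 & \kappa\ \text{(exact)} & \bar\kappa\ \text{(in the limit)}\\ \hline
 a=b\ge3,\ n\ge3 & \min(2a+1,\,3a-3) & 3a-3\\
 a=b\ge3,\ n=2   & 3a-3 & 3a-3\\
 a=b=2,\ n\ge3   & 5 & 5\\
 a=b=2,\ n=2,\ \text{ or }\ a=b=1 & \infty & \infty\\
 b=a+1 & 2a & 2a\\
 b\ge a+2 & a & a
\end{array}
\end{equation}
Thus the bound $a$ of \cite{BB14} is optimal for unbalanced truncations, but for
the balanced ones it can be doubled in odd degree and almost tripled in even
degree.

When the kernel of $H^{d,d}_\sigma$ has no zero at infinity, we obtain more
(Theorem \ref{thm:finite}). If $r\le3d-3$, there is a unique extension of rank
$r$ in the original coordinates, and its ideal is generated by this kernel. This
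is the conclusion of the flat extension theorem, obtained without flatness.

The proof studies the inverse of the Hankel form on the zero set of its kernel.
If this set is finite, we construct commuting multiplication operators. If it
contains a curve, the inverse form is a Bezoutian on that curve. Then either we
can subtract an evaluation and lower the rank, or the curve is a totally
isotropic line. In the last case we construct an explicit degeneration of
Artinian algebras.

Section \ref{sec:appl} derives set-theoretic equations for cactus and secant
varieties, and a saturation theorem for ideals generated by many forms of one
degree. We make no claim about the scheme structure defined by the minors.

\section{Duality and truncated Hankel operators}

The field $\K$ is algebraically closed of characteristic $0$, and
$S=\K[x_0,\dots,x_n]=\bigoplus_kS_k$. The symbol $\perp$ denotes annihilators
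for the duality between $S_k$ and $S_k^*$. A property holds for \emph{general}
$\ell\in S_1$ if it holds on a dense Zariski open set.

\subsection{Truncated series and their extensions}

For $p\in S_j$ and $\tau\in S_k^*$, define $p\star\tau\in S_{k-j}^*$ by
$(p\star\tau)(q)=\tau(pq)$. The evaluation at $\xi\in\K^{n+1}\setminus\{0\}$ is
written $\e_\xi$ in every degree, so that $p\star\e_\xi=p(\xi)\e_\xi$. We also
write $\xi$ for the corresponding point of $\PP^n$. Note that $\tau$ is a
multiple of an evaluation as soon as $\dim S_1\star\tau=1$. For a subscheme
$Z\subset\PP^n$ with saturated ideal $I_Z$, put
$\spn Z_k=(I_Z)_k^\perp\subset S_k^*$.

A nonzero $\ell\in S_1$ defines an affine \emph{chart}, whose ring
$R_\ell=S/(\ell-1)$ is a polynomial ring in $n$ variables. The space $S_D$ is
identified with the polynomials of degree at most $D$ in $R_\ell$. Taking
$\ell=x_0$, a family of moments $(\sigma_\alpha)_{|\alpha|\le D}$ is the same as
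an element $\sigma\in S_D^*$.

A series is an element $\tilde\sigma\in R_\ell^*$. Its \emph{rank} is the rank
of its Hankel operator, that is, the codimension of its ideal
$\{p\in R_\ell:\tilde\sigma(pR_\ell)=0\}$. By \cite[Theorem 3.1]{Mou}, the
series of rank $r$ are exactly those of the form \eqref{eq:polexp}.

\begin{definition}
An \emph{extension} of $\sigma\in S_D^*$ in the chart $\ell$ is a series
$\tilde\sigma\in R_\ell^*$ which agrees with $\sigma$ on $S_D$. The \emph{cactus
rank} $\crk(\sigma)$ is the least rank of an extension in any chart. The
\emph{border cactus rank} $\bcr(\sigma)$ is the least $r$ such that $\sigma$
lies in the Zariski closure of $\{\tau\in S_D^*:\crk(\tau)\le r\}$.
\end{definition}

Equivalently, $\crk(\sigma)$ is the least length of a finite scheme $Z$ with
$\sigma\in\spn Z_D$. Indeed, the ideal of an extension defines such a scheme.
Conversely, in any chart containing $Z$, an element of $\spn Z_D$ extends to a
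linear form on the coordinate ring of $Z$. In particular, adding a multiple of
an evaluation raises $\crk$, and hence $\bcr$, by at most $1$.

We use three classical facts; see \cite[Theorems 4.2.10 and 4.3.3]{BH} and
\cite[Chapter 1]{IK}.
\begin{itemize}
\item[(F1)] (Macaulay, Gotzmann.) If $W\subset S_k$ has codimension $c\le k$,
then $S_1W$ has codimension at most $c$. If equality holds, then $S_jW$ has
codimension $c$ for all $j\ge0$.
\item[(F2)] If $Z$ is finite of length $r$, then $\dim\spn Z_k$ is nondecreasing
in $k$ and equals $r$ for $k\ge r-1$. If $\dim\spn Z_k=r$, then $I_Z$ is
generated in degrees at most $k+1$.
\item[(F3)] (Sylvester.) If $\gamma\in S_d^*$ and $\dim S_1\star\gamma=2$, then
the ideal $\Ann\gamma=\{p:p\star\gamma=0\}$ is generated by a regular sequence
consisting of $n-1$ linear forms and two forms of degrees $s$ and $d+2-s$, where
$2\le s\le d+2-s$.
\end{itemize}

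\subsection{Hankel operators}

Fix $\sigma\in S_D^*$ and put $I=\Ann\sigma$. For $a+b=D$, the matrix
$H_\sigma^{a,b}$ represents the map $S_a\to S_b^*$, $p\mapsto p\star\sigma$,
whose kernel is $I_a$. Set
\[
  U_k=S_{D-k}\star\sigma=I_k^\perp\subset S_k^*,\qquad
  h_k=\dim U_k=\rank H_\sigma^{k,D-k}=h_{D-k}.
\]
Since an upper bound on the rank of a matrix is a closed condition, we have
\begin{equation}\label{eq:lower}
  h_k\le\bcr(\sigma)\le\crk(\sigma)\quad\text{for all }k.
\end{equation}
The formula $\langle f\star\sigma,g\star\sigma\rangle=\sigma(fg)$ defines a
perfect pairing $U_k\times U_{D-k}\to\K$, which plays the role of the inverse of
the Hankel matrix. Orthogonality always refers to this pairing. For $u\in U_k$,
$g\in S_k$, $v\in U_{D-k+1}$ and $y\in S_1$, we have
\begin{equation}\label{eq:pairing}
  \langle u,g\star\sigma\rangle=u(g),\qquad
  \langle y\star u,v\rangle=\langle u,y\star v\rangle .
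\end{equation}
It follows that
\begin{equation}\label{eq:orth}
  \ell\star U_{D-k+1}\ \text{ is the orthogonal of }\
  \{u\in U_k:\ell\star u=0\}.
\end{equation}

As in the proof of \cite[Theorem 4.2]{Mou}, extensions will be built from
commuting operators.

\begin{lemma}\label{lem:operators}
Let $V$ be a vector space of dimension $r$ with a symmetric bilinear form $B$,
and let $\pi:S_d\to V$ be linear. Let $T_y$ be commuting self-adjoint operators
on $V$, depending linearly on $y\in S_1$, such that $T_\ell$ is the identity and
$T_y\pi(\ell g)=\pi(yg)$ for all $g\in S_{d-1}$. Then there is a series
$\tilde\sigma\in R_\ell^*$ of rank at most $r$ such that
\[
  \tilde\sigma(yfg)=B(T_y\pi(f),\pi(g))\quad
  \text{for all } y\in S_1,\ f,g\in S_d .
\]
\end{lemma}

\begin{proof}
The operators make $V$ an $R_\ell$-module. Let $v=\pi(\ell^d)$. Replacing the
factors $\ell$ one at a time gives $f\cdot v=\pi(f)$ for all $f\in S_d$. Hence
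$\tilde\sigma(p)=B(p\cdot v,v)$ satisfies the formula. It vanishes on the
annihilator of $v$, which is an ideal of codimension at most $r$.
\end{proof}

\subsection{General hyperplane sections}

The next lemma is proved by moving the hyperplane, a device familiar from the
theory of generic initial ideals \cite{Gre}.

\begin{lemma}\label{lem:general}
Let $W\subset S_k^*$ be a subspace, let $\ell\in S_1$ be general and let
$N=\{u\in W:\ell\star u=0\}$. Then
\[
  \dim W\ \ge\ \sum_{j=0}^k\dim S_j\star N .
\]
\end{lemma}

\begin{proof}
Take $\ell$ such that $u\mapsto\ell\star u$ has the largest possible rank on
$W$. Let $u\in N$ and $y\in S_1$. The map defined by $\ell-ty$ has the same rank
over $\K((t))$ as at $t=0$. So $u$ lifts to an element $\sum_ju_jt^j$ of its
kernel, with $u_j\in W$ and $u_0=u$. Then $\ell\star u_j=y\star u_{j-1}$, which
gives $\ell^j\star u_j=y^j\star u$ and $\ell^{j+1}\star u_j=0$.

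Let $W_j=\{w\in W:\ell^{j+1}\star w=0\}$. The map $w\mapsto\ell^j\star w$ on
$W_j$ has kernel $W_{j-1}$. Its image contains $S_j\star N$, because the powers
$y^j$ span $S_j$. Summing over $j$ proves the lemma.
\end{proof}

The bounds below which involve only $\dim N$ are cases of Green's hyperplane
restriction theorem.

\begin{corollary}\label{cor:general}
With the notation of Lemma \ref{lem:general}, and $k\ge1$:
\begin{enumerate}
\item if $N\ne0$, then $\dim W\ge k+1$;
\item if $N\neq0$ is not spanned by an evaluation, then $\dim W\ge2k$;
\item if $\dim N\ge2$, then $\dim W\ge2k+1$;
\item if $k\ge2$ and $\dim S_1\star N\ge3$, then $\dim W\ge3k-1$;
\item if $k\ge2$ and $\dim N\ge3$, then $\dim W\ge3k$.
\end{enumerate}
\end{corollary}

\begin{proof}
The numbers $\nu_i=\dim S_{k-i}\star N$ form the Hilbert function of
$S/\Ann N$. By (F1), if $\nu_j\ge c$, then $\nu_i\ge\min(i+1,c)$ for all
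$i\le j$. Moreover $\nu_i=\nu_{k-i}$ when $\dim N=1$. So
$(\nu_0,\dots,\nu_k)$ is bounded below by $(1,\dots,1)$ in case 1, by
$(1,2,\dots,2,1)$ in case 2 and by $(1,2,\dots,2)$ in case 3. In case 4, it is
bounded below by $(1,3,\dots,3,1)$ or by $(1,2,3,\dots,3,2)$, and in case 5 by
$(1,2,3,\dots,3)$. Now apply Lemma \ref{lem:general}.
\end{proof}

\section{Square Hankel matrices of low rank}\label{sec:square}

In this section $\sigma\in S_{2d}^*$, $U=U_d$ and
$r=\dim U=\rank H_\sigma^{d,d}$. Except in Proposition \ref{prop:degeneration},
we assume that
\begin{equation}\label{eq:H}
  d\ge3\ \text{ and }\ r\le3d-3,\qquad\text{or}\qquad d=2\ \text{ and }\ r\le5 .
\end{equation}
The pairing on $U$ is symmetric and nondegenerate. The \emph{characteristic
scheme} of $\sigma$ is the subscheme $X\subset\PP^n$ defined by
$I_d=\ker H_\sigma^{d,d}$. Thus $\xi\in X$ if and only if $\e_\xi\in U$. Put
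\[
  U^+=(S_1I_d)^\perp=\{P\in S_{d+1}^*:S_1\star P\subset U\},\qquad
  E=U^+/U_{d+1}.
\]
For $y,z\in S_1$, consider the alternating form on $U^+$ given by
\[
  \beta_{y,z}(P,Q)=\langle y\star P,z\star Q\rangle
                  -\langle z\star P,y\star Q\rangle .
\]
If $P=g\star\sigma$, both terms equal $Q(yzg)$ by \eqref{eq:pairing}. So
$\beta_{y,z}$ descends to $E$.

Let $\ell$ be general, let $\Pi$ be the hyperplane $\ell=0$, and let $N\subset U$
and $N^+\subset U^+$ be the kernels of $u\mapsto\ell\star u$. Then
$S_1\star N^+\subset N$. By \eqref{eq:orth}, the sequence
\begin{equation}\label{eq:exact}
  N^+\longrightarrow E\longrightarrow N^*,
\end{equation}
whose second map is $P\mapsto\langle\ell\star P,\cdot\,\rangle|_N$, is exact in
the middle.

\begin{lemma}\label{lem:section}
One of the following holds.
\begin{enumerate}
\item $X\cap\Pi=\emptyset$, $\dim N\le1$ and $N^+=0$.
\item $X\cap\Pi$ is finite of length $c\in\{1,2\}$, and $\dim N=\dim N^+=c$.
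\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $J=(I_d,\ell)$ defines $X\cap\Pi$, and $N=J_d^\perp$,
$N^+=J_{d+1}^\perp$. By Corollary \ref{cor:general}(5), $\dim N\le2$.

If $N$ is spanned by $\e_\xi$, then $J$ agrees with the ideal of $\xi$ in
degrees $\ge d$, and we are in case 2. Suppose that $\dim N\le1$ and that $N$
contains no evaluation. A nonzero $P\in N^+$ would have $\dim S_1\star P=1$, so
it would be a multiple of an evaluation, and $N$ would contain one. Hence
$N^+=0$, and we are in case 1.

Let $\dim N=2$. Then $\dim S_1\star N=2$. Indeed, it is at least $2$ by (F1),
and at most $2$ by Corollary \ref{cor:general}(4) if $d\ge3$ and by Lemma
\ref{lem:general} if $d=2$. So $W=(S_1\star N)^\perp\subset S_{d-1}$ has
codimension $2$, and $S_1W\subset J_d$. If $d\ge3$, then (F1) shows that
$J_d=S_1W$ and that $J$ has codimension $2$ in all degrees $\ge d$. If $d=2$,
then $J_2$ is generated by $n-1$ linear forms and one more quadric, and the same
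conclusion holds.
\end{proof}

\subsection{The case of a finite characteristic scheme}

The following proposition replaces the flatness hypothesis.

\begin{proposition}\label{prop:bijective}
If $X$ is finite or empty, then $\dim E\le1$, and $P\mapsto\ell\star P$ is a
bijection $U^+\to U$ for general $\ell$.
\end{proposition}

\begin{proof}
A general hyperplane misses $X$. By Lemma \ref{lem:section} the map is injective
and $\dim N\le1$. By \eqref{eq:orth}, the image of $U_{d+1}$ has codimension
$\dim N$ in $U$. So it is enough to exclude the situation in which $E=0$ and,
for general $\ell$, the space $N$ is spanned by an element $\gamma\ne0$ which is
not a multiple of an evaluation. In this situation,
\[
  I_{d+1}=S_1I_d,\qquad h_{d-1}=h_{d+1}=r-1 .
\]
Write $\gamma=g\star\sigma$ with $g\in S_d$. Then
\begin{equation}\label{eq:g}
  g\notin I_d,\qquad \ell g\in S_1I_d .
\end{equation}
In Steps 1 to 3 we assume $d\ge3$.

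\smallskip\noindent\emph{Step 1: the ideal of $\gamma$.}
By Corollary \ref{cor:general}(4), $\dim S_1\star\gamma=2$. So $J=\Ann\gamma$ is
a complete intersection as in (F3), for some $s\ge2$. Since $h_{d-1}<3(d-1)$,
Corollary \ref{cor:general}(5) shows that the kernel of $\ell$ on $U_{d-1}$ has
dimension at most $2$. It is therefore equal to $S_1\star\gamma$. Taking
annihilators, we get
\begin{equation}\label{eq:J}
  J_{d-1}=I_{d-1}+\ell S_{d-2},\qquad J_d=I_d+\ell S_{d-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the case $s\ge3$.}
Complete $\ell$ to a basis $\ell,y_1,\dots,y_n$ of $S_1$, and denote reduction
modulo $\ell$ by a bar. The minimal syzygies of the complete intersection
$\bar J\subset\bar S$ have degrees among $2$, $s+1$, $d+3-s$ and $d+2$. As
$3\le s\le d-1$, none of these is $d+1$. Hence
$\operatorname{Tor}_1^{\bar S}(\bar J,\K)_{d+1}=0$, that is, the Koszul complex
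\[
  \textstyle\bigwedge^2\bar S_1\otimes\bar J_{d-1}\longrightarrow
  \bar S_1\otimes\bar J_d\longrightarrow\bar J_{d+1}
\]
is exact in the middle.

By \eqref{eq:g}, $\ell g=\ell f_0+\sum_iy_if_i$ with $f_i\in I_d$, so
$\sum_iy_i\bar f_i=0$. By exactness and \eqref{eq:J}, there are
$f_{ij}=-f_{ji}\in I_{d-1}$ and $g_i\in S_{d-1}$ such that
\[
  f_i=\sum_jy_jf_{ij}+\ell g_i\qquad(1\le i\le n).
\]
Then $\ell g_i\in I_d$, so $g_i\star\sigma\in N^+=0$ and $g_i\in I_{d-1}$.
Substituting and dividing by $\ell$ gives $g=f_0+\sum_iy_ig_i\in I_d$. This
contradicts \eqref{eq:g}.

\smallskip\noindent\emph{Step 3: the case $s=2$.}
By Step 2, we now have $s=2$ for general $\ell$. Let $X'$ be the scheme defined
by $I_{d-1}$. By \eqref{eq:J}, for general $\Pi$ the scheme $X'\cap\Pi$ has
length $2$, and the restriction of $I_d$ to it has dimension $1$. In particular
$\dim X'=1$. Since $X$ is finite, some $f_0\in I_d$ has only finitely many zeros
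on $X'$. For general $\Pi$ and all $f\in I_d$, the function $f/f_0$ is then
constant on the scheme $X'\cap\Pi$.

We claim that there is an integral curve $C\subset X'$ on which all these
functions are constant. Let $C_0\subset X'$ be any integral curve. The pairs
$(\xi,\Pi)$ with $\xi\in C_0\cap\Pi$ form an irreducible variety which dominates
the space of hyperplanes. So the preceding statements hold for a general
$\xi\in C_0$ and a general $\Pi$ through $\xi$. There are two possibilities for
such a general pair.
\begin{itemize}
\item The scheme $X'\cap\Pi$ has a second point $\eta$. Keep $\xi$ fixed and
move $\Pi$. A general hyperplane through $\xi$ avoids any given finite set of
other points, so $\eta$ takes infinitely many values. These are dense in some
integral curve $C\subset X'$, on which $f/f_0$ equals $(f/f_0)(\xi)$.
\item The scheme $X'\cap\Pi$ is a double point at $\xi$. Then $\Pi$ cuts a line
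in the Zariski tangent space $T_\xi X'$, and the differential of $f/f_0$
vanishes on this line. So $T_\xi X'$ has dimension $2$, and is spanned by these
lines as $\Pi$ moves. Hence the differential of $f/f_0$ on $C_0$ vanishes at a
general point, and we take $C=C_0$.
\end{itemize}
This proves the claim.

It follows that $X$ contains the scheme $C\cap\{f_0=0\}$, and hence a subscheme
$Y$ of length $d$. By (F2), $\spn Y_d$ is a subspace of $U$ of dimension $d$.
Let $W\subset U$ be its orthogonal, which has dimension $r-d$ and does not
depend on $\ell$. A general $\ell$ vanishes at no point of $Y$, and
$\ell g\in I_Y$ by \eqref{eq:g}. So $g\in I_Y$, and $\gamma\in W$ by
\eqref{eq:pairing}. Corollary \ref{cor:general}(2), applied to $W$, gives
$r-d\ge2d$. This contradicts \eqref{eq:H}.

\smallskip\noindent\emph{Step 4: the case $d=2$.}
Here $r\in\{4,5\}$ by Corollary \ref{cor:general}(2). The space $I_1$
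annihilates $\sigma$, $U$ and $U^+$. Working modulo $I_1$, we may suppose that
$S$ has $h_1=r-1$ variables. We will use the following count: for a pencil $W$
of ternary quadrics, $\dim(S_1W)^\perp\ge10-6=4$.

If $r=4$, the count gives $\dim U^+\ge4$, whereas $\dim U^+=r-1=3$.

Let $r=5$. If $X$ is empty, then $I_2$ contains a regular sequence of four
quadrics. The quotient by this sequence is Gorenstein with socle in degree $4$,
and it surjects onto $S/I$. The surjection is nonzero on the socle, so it is an
isomorphism, and $r=6$. Hence there is a point $\xi\in X$. As
$\e_\xi\in U^+=U_3$, we have $\e_\xi=y\star\sigma$ for some $y\in S_1$. Both
$y\star U$ and $y\star U_3$ then have dimension $1$, so the kernels of $y$ on
$U$ and on $U^+=U_3$ have dimensions $4$ and $3$. In the ternary ring $S/(y)$,
the first kernel is $W^\perp$ for a pencil of quadrics $W$, and the second is
$(S_1W)^\perp$. This contradicts the count.
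\end{proof}

\begin{theorem}\label{thm:finite}
Let $\sigma\in S_{2d}^*$ satisfy \eqref{eq:H}, and suppose that $X$ is finite or
empty. Then $X$ has length $r$ and $\sigma\in\spn X_{2d}$. In every chart
containing $X$, there is a unique extension of $\sigma$ of rank $r$, and its
ideal is generated by $\ker H^{d,d}_\sigma$.
\end{theorem}

\begin{proof}
Take $\ell$ as in Proposition \ref{prop:bijective}, and define operators on $U$
by
\begin{equation}\label{eq:T}
  T_y(\ell\star P)=y\star P\qquad(P\in U^+,\ y\in S_1).
\end{equation}
Since $\dim E\le1$, all the alternating forms $\beta_{y,z}$ vanish. The equality
$\beta_{\ell,y}=0$ says that $T_y$ is self-adjoint, and then $\beta_{y,z}=0$
says that $T_y$ and $T_z$ commute. Taking $P=g\star\sigma$ gives
$T_y(\ell g\star\sigma)=yg\star\sigma$ for $g\in S_{d-1}$. Lemma
\ref{lem:operators}, with $\pi(f)=f\star\sigma$, provides an extension of
$\sigma$ of rank at most $r$. So $\crk(\sigma)=r$ by \eqref{eq:lower}.

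Let $Z$ be any scheme of length $r$ with $\sigma\in\spn Z_{2d}$. Then
$I_Z\subset I$, and comparing codimensions gives $(I_Z)_d=I_d$. The spaces
$S_1I_d\subset(I_Z)_{d+1}$ both have codimension $r$, so they are equal. By
(F2), $Z=X$.

Thus an extension of rank $r$ exists in every chart containing $X$, and the
ideal of any such extension is the ideal of $X$. The extension is unique because
$S_d$ surjects onto the coordinate ring of $X$.
\end{proof}

\begin{remark}
If $X$ does not meet the hyperplane at infinity $x_0=0$, it is finite or empty,
and the theorem applies in the original coordinates. Since $U=\spn X_d$ and
$U^+=\spn X_{d+1}$, we may then take $\ell=x_0$ in \eqref{eq:T}. The operators
$T_{x_i}$ are obtained from the moments by linear algebra, and the eigenvector
methods of \cite[Section 3.2]{Mou} give the frequencies and weights.
\end{remark}

\subsection{The case of a characteristic curve}

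For $\xi,\eta$ in the cone over $X$, put
$\Phi(\xi,\eta)=\langle\e_\xi,\e_\eta\rangle$. A point $\xi\in X$ is
\emph{isotropic} if $\Phi(\xi,\xi)=0$. An integral curve $C\subset X$ is
\emph{totally isotropic} if $\Phi$ vanishes on $C\times C$.

A point which is not isotropic can be removed by Wedderburn's rank-one
reduction. The same step is used in \cite{Ble} in the positive case.

\begin{lemma}\label{lem:reduction}
For any $\sigma\in S_{2d}^*$, if $\xi\in X$ is not isotropic, then
$\sigma'=\sigma-\Phi(\xi,\xi)^{-1}\e_\xi$ satisfies
$\rank H_{\sigma'}^{d,d}=r-1$. The characteristic scheme of $\sigma'$ is
contained in $X$.
\end{lemma}

\begin{proof}
Write $\e_\xi=g\star\sigma$ with $g\in S_d\setminus I_d$. By \eqref{eq:pairing},
$g(\xi)=\Phi(\xi,\xi)$, so the kernel of $H_{\sigma'}^{d,d}$ contains $I_d$ and
$g$. The rank drops by at most $1$, since $H^{d,d}_{\e_\xi}$ has rank $1$.
\end{proof}

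In one variable, the inverse of a Hankel matrix is a Bezoutian \cite{HR}. We
show that this remains true along the curves contained in $X$.

\begin{proposition}\label{prop:curve}
If $\dim X\ge1$, then $X$ contains a point which is not isotropic, or a totally
isotropic line.
\end{proposition}

\begin{proof}
We are in case 2 of Lemma \ref{lem:section}. So $X$ contains an integral curve
$C$ of degree at most $2$, which is a line or a smooth conic, and $\dim E\le4$
by \eqref{eq:exact}. Choose a parametrization $\xi(t)$ of $C$ and linear forms
$y_i$ with $y_i(\xi(t))=t^i$ for $0\le i\le\deg C$. Write
$\Phi(s,t)=\Phi(\xi(s),\xi(t))$. The evaluations $\e_{\xi(t)}$ span
$\spn C_{d+1}\subset U^+$, and
\[
  \Delta(s,t):=\beta_{y_0,y_1}(\e_{\xi(s)},\e_{\xi(t)})=(t-s)\,\Phi(s,t).
\]
We claim that $\beta_{y_0,y_1}$ has rank at most $2$ on $\spn C_{d+1}$. This
rank is even and at most $\dim E$. Suppose that it is $4$.

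If $C$ is a line, then $\spn C_{d+1}$ surjects onto $E$ and $\dim E=4$. So
$\dim N^+=2$, and the map $E\to N^*$ in \eqref{eq:exact} is onto. Let
$z\in(I_C)_1$. The form $\beta_{\ell,z}$ vanishes on $\spn C_{d+1}$, hence on
$E$. For $P\in N^+$ and $Q\in U^+$, this gives
$\langle z\star P,\ell\star Q\rangle=0$. Since $z\star P\in N$ and $E\to N^*$ is
onto, $z\star P=0$. So $N^+$ is annihilated by $\ell$ and by $(I_C)_1$, which
together span a hyperplane of $S_1$. This forces $\dim N^+\le1$, a
contradiction.

If $C$ is a conic, let $W$ be the space of polynomials
$t\mapsto\lambda(\e_{\xi(t)})$ with $\lambda\in E^*$, so that $\dim W\le4$. The
polynomials $\Delta(s,\cdot)$ with $s\in\K\setminus\{0\}$ span a subspace of $W$
of dimension $4$, hence all of $W$. But
$\beta_{y_1,y_2}(\e_{\xi(s)},\e_{\xi(t)})=st\,\Delta(s,t)$, so $tW\subset W$.
This is impossible, and the claim is proved.

Consequently there are polynomials $p,q$ such that
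\[
  \Phi(s,t)=\frac{p(s)q(t)-q(s)p(t)}{t-s},\qquad
  \Phi(t,t)=p(t)q'(t)-q(t)p'(t).
\]
If every point of $C$ is isotropic, this Wronskian vanishes. Then $p$ and $q$
are linearly dependent, and $C$ is totally isotropic. This implies
$r\ge2\dim\spn C_d$. For a conic we would get $r\ge4d+2$, contrary to
\eqref{eq:H}. So $C$ is a line.
\end{proof}

\subsection{Totally isotropic lines}

For a line $L$, let $m_L(\sigma)$ be the rank of the bilinear form
$(f,g)\mapsto\sigma(fg)$ on $(I_L)_d$.

\begin{lemma}\label{lem:line}
If $L\subset X$ is a totally isotropic line, then $r=2d+2+m_L(\sigma)$ and
$n\ge3$.
\end{lemma}

\begin{proof}
By \eqref{eq:pairing}, the orthogonal of $\spn L_d$ in $U$ is
$(I_L)_d\star\sigma$. It has dimension $r-d-1$, and the radical of the pairing
on it is $\spn L_d$. So $m=m_L(\sigma)$ equals $r-2d-2$. In particular
$m\le d-1$ by \eqref{eq:H}.

Suppose that $n=2$, so that $I_L=(z)$. The element
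$\tau=z^2\star\sigma\in S_{2d-2}^*$ has $h_{d-1}(\tau)=m$. By (F1),
$h_{d-2}(\tau)=h_d(\tau)\le m$. Since $z^2S_{d-2}$ has codimension $d$ in
$zS_{d-1}$, we get
\[
  d+1+m=\dim\,zS_{d-1}\star\sigma\le d+h_{d-2}(\tau)\le d+m,
\]
a contradiction.
\end{proof}

The next statement does not use \eqref{eq:H}. For $m=0$ it reduces to the known
fact that a Perazzo form is a limit of sums of evaluations at points tending to
a line; see \cite{BB15}, \cite{HMV}. The difficulty for $m>0$ is that the
remaining part of $\sigma$ may be supported on the line.

\begin{proposition}\label{prop:degeneration}
Let $d\ge2$, let $\sigma\in S_{2d}^*$ and let $L$ be a line. If
$m=m_L(\sigma)\le d-1$, then $\bcr(\sigma)\le2d+2+m$.
\end{proposition}

\begin{proof}
Let $M$ be the quotient of $(I_L)_d$ by the radical of the form $\sigma(fg)$. We
write $[f]$ for the class of $f$ and $B$ for the induced nondegenerate form, so
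that $\dim M=m$. Let $z_2,\dots,z_n$ be a basis of $(I_L)_1$.

\smallskip\noindent\emph{Step 1: a module structure on $M$.}
The kernel $W_i$ of the map $S_{d-1}\to M$, $f\mapsto[z_if]$, has codimension at
most $d-1$. Corollary \ref{cor:general}(1), applied to $W_i^\perp$, gives
$W_i+\ell S_{d-2}=S_{d-1}$ for general $\ell$. Fix such an $\ell\notin I_L$,
valid for all $i$. Every element of $M$ is then of the form $[\ell f]$ with
$f\in(I_L)_{d-1}$. For $f,g\in(I_L)_{d-1}$ and $y,y'\in S_1$, the quantity
\[
  B([yf],[y'g])=\sigma(yy'fg)
\]
is symmetric in $y$ and $y'$. Taking $y'=\ell$ shows that $T_y[\ell f]=[yf]$ is
a well-defined self-adjoint operator on $M$. The same symmetry then shows that
these operators commute. So $M$ is a module over
$R_\ell=\K[t,z_2,\dots,z_n]$, where $t$ is an affine coordinate on $L$.

Let $\mathfrak a=(z_2,\dots,z_n)\subset R_\ell$ and $w_i=[\ell^{d-1}z_i]$. Since
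$z_jw_i=z_iw_j$, there is an $R_\ell$-linear map $\varphi:\mathfrak a\to M$ with
$\varphi(z_i)=w_i$. Replacing the factors $\ell$ one at a time gives
$\varphi(f)=[f]$ for $f\in(I_L)_d$. So $\varphi$ is onto, and
\begin{equation}\label{eq:phi}
  B(\varphi(f),\varphi(g))=\sigma(fg)\quad
  \text{for $f,g\in\mathfrak a$ of degree at most $d$.}
\end{equation}
As $\varphi(fg)=f\varphi(g)=g\varphi(f)$, the rule
$\varphi(f)\varphi(g)=\varphi(fg)$ defines a commutative, associative and
$\K[t]$-bilinear product on $M$. Since $R_\ell$ acts by self-adjoint operators,
$B(p\,ww',w'')$ is symmetric in $w,w',w''\in M$ for every $p\in\K[t]$.

\smallskip\noindent\emph{Step 2: a family of algebras.}
Let $\chi$ be the characteristic polynomial of $t$ acting on $M$, and put
\[
  \Lambda=\K[t]/(\chi^2\,t^{2d+2-2m}).
\]
This algebra has the basis $1,t,\dots,t^{2d+1}$, and $M$ is a $\Lambda$-module.
Let $\rho\in\Lambda^*$ be the coefficient of $t^{2d+1}$. The form $\rho(pp')$ is
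nondegenerate on $\Lambda$. So there is a unique map
$\theta:M\times M\to\Lambda$ such that
\[
  \rho(p\,\theta(w,w'))=B(pw,w')\quad\text{for all }p\in\Lambda .
\]
It is symmetric and $\Lambda$-bilinear, and $\theta(ww',w'')$ is symmetric in
its three arguments. The element $\theta(w,w')$ is annihilated by $\chi$. It is
therefore a multiple of $\chi$, and acts as zero on $M$.

For $\eps\in\K$, define a product on $\mathcal A_\eps=\Lambda\oplus M$ by
\[
  (p,w)(p',w')=(pp'+\eps\,\theta(w,w'),\ pw'+p'w+ww').
\]
It is commutative and $\Lambda$-bilinear, with unit $(1,0)$. It is associative
because
\[
  \big((0,w)(0,w')\big)(0,w'')=(\eps\,\theta(ww',w''),\ ww'w'')
\]
is symmetric in $w,w',w''$. So $\mathcal A_\eps$ is an algebra of dimension
$2d+2+m$.

\smallskip\noindent\emph{Step 3: the limit.}
Choose $\lambda\in\Lambda^*$ and $p_2,\dots,p_n\in\Lambda$ such that
\[
  \lambda(t^j)=\sigma(t^j)\quad(j\le2d),\qquad
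  \rho(p_it^j)=\sigma(z_it^j)\quad(j\le2d-1).
\]
Let $\psi_\eps:R_\ell\to\mathcal A_\eps$ be the algebra homomorphism with
$t\mapsto(t,0)$ and $z_i\mapsto(\eps p_i,w_i)$. For $\eps\ne0$, define
$\tau_\eps(f)$ by applying $\eps^{-1}\rho+\lambda$ to the first component of
$\psi_\eps(f)$. The series $\tau_\eps$ vanishes on the ideal $\ker\psi_\eps$, so
its rank is at most $2d+2+m$.

We compute $\tau_\eps$ on the monomials of degree at most $2d$, writing
$O(\eps^k)$ for a polynomial in $\eps$ divisible by $\eps^k$.
\begin{itemize}
\item For $j\le2d$ we have $\rho(t^j)=0$, so $\tau_\eps(t^j)=\sigma(t^j)$.
\item For $j\le2d-1$ we have
$\tau_\eps(z_it^j)=\rho(p_it^j)+O(\eps)=\sigma(z_it^j)+O(\eps)$.
\item Every other monomial is a product $fg$ with $f,g\in\mathfrak a$ of degree
at most $d$. We have $\psi_\eps(f)=(0,\varphi(f))+O(\eps)$, and similarly for
$g$. So the first component of $\psi_\eps(fg)$ is
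$\eps\,\theta(\varphi(f),\varphi(g))+O(\eps^2)$. By \eqref{eq:phi},
$\tau_\eps(fg)=\sigma(fg)+O(\eps)$.
\end{itemize}
The restriction of $\tau_\eps$ to $S_{2d}$ is thus a polynomial in $\eps$ whose
value at $0$ is $\sigma$.
\end{proof}

\section{A Kronecker theorem for truncated series}

\subsection{Moments of odd degree}

\begin{proposition}\label{prop:odd}
Let $d\ge1$ and $\sigma\in S_{2d+1}^*$. If $r=\rank H_\sigma^{d,d+1}\le2d$, then
$\crk(\sigma)=r$.
\end{proposition}

\begin{proof}
Both $U_d$ and $U_{d+1}$ have dimension $r$. We first show that a general $\ell$
maps $U_{d+1}$ bijectively onto $U_d$; compare \cite{BMMN}. Otherwise, by
Corollary \ref{cor:general}(2), its kernel is spanned by an evaluation. The
scheme defined by $I_{d+1}$ then meets a general hyperplane in one reduced
point, so it contains a line $L$. For $\xi,\eta\in L$, let $\Psi(\xi,\eta)$ be
the pairing of $\e_\xi\in U_d$ with $\e_\eta\in U_{d+1}$. By \eqref{eq:pairing},
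\[
  y(\xi)\Psi(\xi,\eta)=y(\eta)\Psi(\eta,\xi)\quad\text{for all }y\in S_1 .
\]
For distinct points, choose $y$ with $y(\eta)=0\ne y(\xi)$. We find that
$\Psi=0$. So $\spn L_d$ is orthogonal to $\spn L_{d+1}$, which gives
$r\ge(d+1)+(d+2)$, a contradiction.

On $U_{d+1}$, define $B(P,Q)=\langle\ell\star P,Q\rangle$, and define $T_y$ by
$\ell\star T_yP=y\star P$. The form $B$ is symmetric and nondegenerate, and the
operators $T_y$ are self-adjoint. For $g\in S_{d-1}$ we have
$T_y(\ell g\star\sigma)=yg\star\sigma$, and hence
$\ell\star T_zT_y(\ell g\star\sigma)=yzg\star\sigma$. So the commutator
$[T_y,T_z]$ vanishes on $\ell\star U_{d+2}$. By \eqref{eq:orth} and Corollary
\ref{cor:general}(3) applied to $U_d$, this subspace has codimension at most
$1$. The alternating form $B([T_y,T_z]\,\cdot,\cdot)$ has rank at most $1$, so
it is zero.

Lemma \ref{lem:operators}, with $\pi(f)=f\star\sigma$, now gives a series
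$\tilde\sigma$ of rank at most $r$ such that $\tilde\sigma(yfg)=\sigma(yfg)$ for
all $y\in S_1$ and $f,g\in S_d$.
\end{proof}

\subsection{The sharp bounds}

To prove optimality, we need two necessary conditions.

\begin{lemma}\label{lem:necessary}
Let $\sigma\in S_{a+b}^*$ and $r=\rank H_\sigma^{a,b}$.
\begin{enumerate}
\item If $\crk(\sigma)=r$, then $I_{b+1}$ has only finitely many common zeros.
\item If $\bcr(\sigma)=r$, then $S_1I_b$ has codimension at least $r$ in
$S_{b+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma\in\spn Z_{a+b}$ with $Z$ of length $r$. Then $I_Z\subset I$
and $(I_Z)_b=I_b$. By (F2), $(I_Z)_{b+1}$ defines $Z$ and has codimension $r$.
Since $S_1I_b\subset(I_Z)_{b+1}\subset I_{b+1}$, both conclusions hold when
$\crk(\sigma)=r$.

On the locus where $H^{a,b}$ has rank exactly $r$, the spaces $I_b$ form a
vector bundle, so the second conclusion is a closed condition there. If
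$\bcr(\sigma)=r$, then $\sigma$ is in the closure of the set of points of this
locus which have cactus rank $r$. This proves the second statement.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1\le a\le b$, and let $\kappa$ and $\bar\kappa$ be given by
\eqref{eq:table}. Let $\sigma\in S_{a+b}^*$ and $r=\rank H_\sigma^{a,b}$.
\begin{enumerate}
\item If $r\le\kappa$, then $\crk(\sigma)=r$. That is, in a general chart,
$\sigma$ is the truncation of a series $\sum_i\omega_i(\y)e^{\xi_i\cdot\y}$ with
distinct frequencies and $\sum_i\mu(\omega_i)=r$.
\item If $r\le\bar\kappa$, then $\bcr(\sigma)=r$. If moreover the common zeros
of $\ker H_\sigma^{a,b}$ in $\PP^n$ contain no line, then $\crk(\sigma)=r$.
\item These bounds are optimal whenever they are finite. There is a $\sigma$
with $r=\kappa+1<\crk(\sigma)$, and a $\sigma$ with
$r=\bar\kappa+1<\bcr(\sigma)$.
\end{enumerate}
\end{theorem}

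\begin{proof}
We begin with statements 1 and 2. By \eqref{eq:lower}, only the upper bounds on
$\crk$ and $\bcr$ have to be proved.

Let $a=b=d$, and assume \eqref{eq:H}. Apply Lemma \ref{lem:reduction} as long as
possible. After $j$ steps, $\sigma$ is the sum of $j$ multiples of evaluations
and of an element $\sigma'$ with $\rank H^{d,d}_{\sigma'}=r-j$. The
characteristic scheme $X'\subset X$ of $\sigma'$ has only isotropic points. If
$X'$ is finite or empty, Theorem \ref{thm:finite} gives $\crk(\sigma')=r-j$, so
$\crk(\sigma)\le r$.

Otherwise, by Proposition \ref{prop:curve}, $X'$ contains a line $L$ which is
totally isotropic for $\sigma'$. By Lemma \ref{lem:line}, $n\ge3$ and
$r-j=2d+2+m_L(\sigma')$. So this case occurs only if $r>\kappa$ and $X$ contains
a line. As $m_L(\sigma')\le d-1$, Proposition \ref{prop:degeneration} gives
$\bcr(\sigma')\le r-j$, and hence $\bcr(\sigma)\le r$.

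If $a=b=2$ and $n=2$, there remains the value $r=6$, for which $X=\PP^2$. Let
$g_1,\dots,g_6$ be an orthonormal basis of $S_2$ for the form $\sigma(fg)$. Then
$\Phi(\xi,\xi)=\sum_ig_i(\xi)^2$. This polynomial is nonzero, since $\sigma$
takes the value $6$ on it. So Lemma \ref{lem:reduction} reduces this case to
$r=5$. The case $a=b=1$ is the diagonalization of quadratic forms.

The case $b=a+1$ is Proposition \ref{prop:odd}. The case $b\ge a+2$ is the
theorem of \cite{BB14}, and can be recovered as follows. Since $r\le a\le b$,
Corollary \ref{cor:general}(1) gives $S_k=I_k+\ell S_{k-1}$ for $k=a,b$ and
general $\ell$. So in the chart $\ell$, the matrices $H^{a-1,b-1}_\sigma$ and
$H^{a,b}_\sigma$ have the same rank $r$. Under this condition, the flat
extension theorem \cite[Theorem 4.2]{Mou} gives an extension of rank $r$.

\smallskip
We turn to statement 3. For a monomial $x^\alpha$, let $(x^\alpha)^*$ be the
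linear form which takes the coefficient of $x^\alpha$. Its annihilator is
$(x_0^{\alpha_0+1},\dots,x_n^{\alpha_n+1})$, and $h_k$ is the number of divisors
of $x^\alpha$ of degree $k$. If $b\ge a+2$, then
$\sigma=(x_0^{a+1}x_1^{b-1})^*$ has $r=a+1$ and $\bcr(\sigma)\ge h_{a+1}=a+2$.
In the other cases we take the following elements, the last two being complete
intersections of the types used in \cite{Ble}.
\[
\begin{array}{l|l|c|c}
 & \ \sigma & r=h_b & h_{b+1}\\ \hline
 b=a+1 & (x_0^ax_1^ax_2)^* & 2a+1 & 2a-1\\
 a=b\ge3 & (x_0^{a-1}x_1^{a-1}x_2^2)^* & 3a-2 & 3a-3\\
 a=b=2,\ n\ge3 & (x_0x_1x_2x_3)^* & 6 & 4
\end{array}
\]
In each row $r=\bar\kappa+1$, and $I$ is generated in degrees at most $b$. So
$S_1I_b$ has codimension $h_{b+1}<r$, and $\bcr(\sigma)>r$ by Lemma
\ref{lem:necessary}.

It remains to treat the case $\kappa<\bar\kappa$, that is, $a=b=d\ge5$ and
$n\ge3$. Let $L$ be the line $x_2=\dots=x_n=0$, and consider the element of
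Perazzo type
\[
  \sigma=(x_0^{d+1}x_1^{d-2}x_2)^*+(x_0^{d-2}x_1^{d+1}x_3)^* .
\]
It vanishes on $I_L^2$. Every monomial of degree $d$ or $d+1$ in $x_0,x_1$
divides $x_0^{d+1}x_1^{d-2}$ or $x_0^{d-2}x_1^{d+1}$. Therefore
\[
  (I_L)_d\star\sigma=\spn L_d,\qquad (I_L)_{d-1}\star\sigma=\spn L_{d+1}.
\]
By the first equality and \eqref{eq:pairing}, $\spn L_d$ is its own orthogonal
in $U_d$, so $r=2d+2=\kappa+1$. By the second, $I_{d+1}$ vanishes on $L$. Lemma
\ref{lem:necessary} gives $\crk(\sigma)>r$.
\end{proof}

\begin{example}
Let $d\ge3$, and let $\sigma\in S_{2d}^*$ be a combination, with nonzero
weights, of the evaluations at the $3d-3$ points of the grid
$Z=\{1,2,3\}\times\{1,\dots,d-1\}\subset\K^2$. Here $\dim\spn Z_d=3d-3$ and
$\dim\spn Z_{d-1}=3d-4$. So $H_\sigma^{d,d}$ has rank $3d-3$, and it is not a
flat extension of $H_\sigma^{d-1,d-1}$ in any chart. Its kernel defines $Z$, and
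Theorem \ref{thm:finite} certifies the decomposition from the moments of degree
at most $2d$. The rank criterion $r\le a\le b$ would need the moments up to
degree $6d-6$.
\end{example}

\section{Applications}\label{sec:appl}

\subsection{Equations of cactus and secant varieties}

Let $\K=\mathbb C$. The classes of the evaluations form the Veronese variety
$v_D(\PP^n)\subset\PP(S_D^*)$. Its $r$-th cactus variety is the set of classes
of the nonzero $\sigma$ with $\bcr(\sigma)\le r$.

\begin{corollary}
Let $D=2d\ge6$ and $r\le3d-3$, or let $D=2d+1\ge3$ and $r\le2d$. For every
$n\ge2$, the minors of size $r+1$ of the catalecticant $H^{d,D-d}$ define the
$r$-th cactus variety of $v_D(\PP^n)$ as a set. If $n\le3$ or $r\le13$, they
define its $r$-th secant variety as a set. Both statements fail for $r=3d-2$ in
the even case and for $r=2d+1$ in the odd case.
\end{corollary}

\begin{proof}
The first and last assertions follow from Theorem \ref{thm:main} and
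\eqref{eq:lower}, since the secant variety is contained in the cactus variety.
The two varieties coincide if all finite Gorenstein subschemes of $\PP^n$ of
length at most $r$ are smoothable \cite[Theorem 1.4]{BB14}. This holds for
$n\le3$ (see \cite{BB14}) and for $r\le13$ \cite{CJN}.
\end{proof}

For instance, in any number of variables, the middle catalecticant detects
border rank at most $9$ for forms of degree $8$, and border rank at most $12$
for forms of degree $10$. The condition $D\ge2r$ requires degrees $18$ and $24$.

\subsection{Saturation of ideals generated in one degree}

\begin{corollary}
Let $W\subset S_d$ have codimension at most $3d-3$ with $d\ge3$, or at most $5$
with $d=2$. If the scheme $Y$ defined by $W$ is finite or empty, then
$S_dW=(I_Y)_{2d}$.
\end{corollary}

\begin{proof}
Let $\sigma\in S_{2d}^*$ vanish on $S_dW$. Then $W\subset\ker H_\sigma^{d,d}$,
so $\sigma$ satisfies \eqref{eq:H}, and its characteristic scheme $X$ is
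contained in $Y$. By Theorem \ref{thm:finite},
$\sigma\in\spn X_{2d}\subset\spn Y_{2d}$. This proves
$(I_Y)_{2d}\subset S_dW$, and the other inclusion is clear.
\end{proof}

The case $Y=\emptyset$ is due to Blekherman \cite[Section 2]{Ble}, who showed
that the bounds are already optimal there.

\end{document}
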